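\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,booktabs}
\allowdisplaybreaks

\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Lsf}{{\mathsf L}}
\newcommand{\Msf}{{\mathsf M}}
\newcommand{\Nsf}{{\mathsf N}}
\newcommand{\Psf}{{\mathsf P}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Tsf}{{\mathsf T}}
\newcommand{\gsf}{{\mathsf g}}
\newcommand{\msf}{{\mathsf m}}
\newcommand{\qsf}{{\mathsf q}}
\newcommand{\ssf}{{\mathsf s}}
\newcommand{\usf}{{\mathsf u}}
\newcommand{\Kcc}{\Ksf_{\rm c}}
\newcommand{\Nr}{\Nsf_{\rm r}}
\newcommand{\Ropt}{\Rsf^{\star}}
\newcommand{\Rcyc}{\Rsf^{\star}_{\rm cyc}}
\newcommand{\Fq}{\mathbb{F}_{\qsf}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
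\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Fm}{{\mathbf F}}
\newcommand{\Gm}{{\mathbf G}}
\newcommand{\Mm}{{\mathbf M}}
\newcommand{\cv}{{\mathbf c}}
\newcommand{\ev}{{\mathbf e}}
\newcommand{\hv}{{\mathbf h}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\wv}{{\mathbf w}}
\newcommand{\yv}{{\mathbf y}}
\newcommand{\zv}{{\mathbf z}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The Exact Computation-Communication Tradeoff of Distributed Linearly Separable Computation under Cyclic Assignment, and Gains Beyond It}
\author{Claude}
\date{Autonomous unpublished manuscript}
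\maketitle

\begin{abstract}
In distributed linearly separable computation, a master must recover $\Kcc$ random linear combinations of $\Ksf$ messages from any $\Nr$ out of $\Nsf$ workers, each of which can compute $\Msf=\frac{\Ksf}{\Nsf}(\Nsf-\Nr+\msf)$ messages. Under the cyclic assignment, the best known bounds on the communication cost differ by a factor of up to $2$, and the general achievable bound rests on a numerical verification for $\Nsf\le 60$. We determine the optimal cost under the cyclic assignment exactly, for all system parameters.

We then ask whether the cyclic assignment is optimal among all assignments. We prove that it is when $\Kcc\ge\Ksf-\Msf$, and that in general it is not even order optimal: already for $\Ksf=\Nsf$ it can lose a factor of order $\log\Nsf/\log\log\Nsf$. The gain comes from a scheme based on exterior powers. This scheme shows that the optimal cost over all assignments is $(1+o(1))\Kcc$ whenever $\Nsf\to\infty$, $\Kcc=\Omega(\Ksf)$, and $\msf=\Nsf^{1-o(1)}$.
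\end{abstract}

\section{Introduction}
\label{sec:intro}
A large computation that is spread over many workers is slowed down by the data the workers must send and by the workers that answer late (stragglers). Both effects can be reduced by giving each dataset to several workers and coding their answers. The price is more computation per worker, and one would like to know exactly how much communication this extra computation saves.

We study this question for the distributed linearly separable computation problem of Wan, Sun, Ji, and Caire~\cite{wan1,wan2}. Each of $\Ksf$ datasets yields one message, and a master wants $\Kcc$ linear combinations of the messages. Each of $\Nsf$ workers holds $\Msf=\frac{\Ksf}{\Nsf}(\Nsf-\Nr+\msf)$ uncoded datasets, and the answers of any $\Nr$ workers must suffice. The communication cost is the normalized total length of these answers. The problem includes gradient coding~\cite{tandon,raviv,yeabbe}, where $\Kcc=1$, and distributed linear transforms~\cite{shortdot}.

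Most of the literature uses the cyclic assignment. Its optimal cost was found in~\cite{wan1} for $\msf=1$. For general $\msf$, the paper~\cite{wan2} gave a converse bound and a scheme within a factor of $2$ of it. That scheme needs a restriction on the parameters, and its decodability was checked numerically for $\Nsf\le40$. Huang \emph{et al.}~\cite{huang} removed the restriction by interference alignment. They proved decodability for two special families, checked it numerically for $\Nsf\le60$, and conjectured it in general. The factor of $2$ remained.

Several related models have been studied since. Namboodiri \emph{et al.}~\cite{namboodiri} optimize the assignment without stragglers, and find the optimal cost within a factor of $3$ among linear schemes that do not divide the messages. Zhang \emph{et al.}~\cite{zhang} give bounds for a prescribed heterogeneous assignment without stragglers. The case $\Ksf=\Nsf=\Nr$ of the cyclic assignment appears in the work of Xu and Ge~\cite{xuge} on linear codes for three-layer networks, where its cut-set bound is evaluated. Mathew and Krishnan~\cite{mathew} use nested cyclic codes to minimize the computation load for deterministic demands.

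\subsection*{Contributions}
\begin{itemize}
\item We find the optimal communication cost $\Rcyc$ under the cyclic assignment for all parameters (Theorem~\ref{thm:cyc}). This proves that the costs conjectured in~\cite{wan2,huang} are achievable, and it closes the factor of $2$. The scheme is new, and its proof uses no numerical verification.
\item We show that the cyclic assignment is optimal among all assignments when $\Kcc\ge\Ksf-\Msf$. We also find exactly when the optimal cost $\Ropt$ over all assignments equals $\Kcc$ (Theorem~\ref{thm:large}).
\item We give a second scheme, with a non-cyclic assignment, whose cost is $\Kcc+O\big(\Ksf\log(8\Nsf/\msf)/\log\Nsf\big)$ (Theorem~\ref{thm:beyond}). It determines $\Ropt$ asymptotically when $\Kcc$ and $\msf$ are proportional to $\Ksf$ and $\Nsf$, and it shows that $\Rcyc/\Ropt$ is unbounded.
\end{itemize}

\subsection*{Paper Organization}
Section~\ref{sec:model} states the problem and the known bounds, and Section~\ref{sec:main} states our results. The converse bounds are proved in Section~\ref{sec:converse}. Sections~\ref{sec:achie} and~\ref{sec:beyond} describe the two schemes. Section~\ref{sec:conclusion} lists what remains open. The Appendices prove the auxiliary lemmas.

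\subsection*{Notation Convention}
We write $[a:b]=\{a,\ldots,b\}$, $[n]=[1:n]$, and $(a)^+=\max\{a,0\}$. The field with $\qsf$ elements is $\Fq$, the $k^{\text{th}}$ unit vector is $\ev_k$, and $\otimes$ is the Kronecker product. The sub-matrices of $\Mm$ with rows, respectively columns, in $\Ic$ are $\Mm^{(\Ic)_{\rm r}}$ and $\Mm^{(\Ic)_{\rm c}}$. A matrix is \emph{MDS} if all its maximal minors are non-zero. An \emph{arc} of $\mathbb Z_\nu$ is a set of cyclically consecutive elements, written $[a:b]$ and read modulo $\nu$.

\section{System Model}
\label{sec:model}
\subsection{Problem formulation}
We use the $(\Ksf,\Nsf,\Nr,\Kcc,\msf)$ model of~\cite{wan2}, where $\Nsf$ divides $\Ksf$, $\Nr\in[\Nsf]$, $\Kcc\in[\Ksf]$, and $\msf\in[\Nr]$. Define
\begin{align*}
\gsf:=\Ksf/\Nsf,\qquad \ssf:=\Nsf-\Nr,\qquad \Msf:=\gsf(\ssf+\msf),\qquad \usf:=\lceil\Kcc/\gsf\rceil .
\end{align*}
Dataset $D_k$ determines a message $W_k$, and the messages $W_1,\ldots,W_\Ksf$ are independent and uniform on $\Fq^{\Lsf}$. The master wants $\Fm W:=\Fm[W_1;\ldots;W_\Ksf]$. The demand matrix $\Fm=(f_{a,k})$ is uniform on $\Fq^{\Kcc\times\Ksf}$, independent of the messages, and known to everyone. Its $k^{\text{th}}$ column is $\vv_k$.

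\paragraph*{Data assignment phase}
Worker $n$ receives the datasets indexed by a set $\Zc_n\subseteq[\Ksf]$ with $|\Zc_n|\le\Msf$, which may depend on $\Fm$. Let $\Hc_k$ be the set of workers that hold $D_k$, and let $\Hc_\Ic=\bigcup_{k\in\Ic}\Hc_k$.

\paragraph*{Computing phase}
Worker $n$ sends a function of $\Fm$ and $(W_k)_{k\in\Zc_n}$, consisting of a fixed number $\Tsf_n$ of symbols of $\Fq$.

\paragraph*{Decoding phase}
For every $\Ac\subseteq[\Nsf]$ with $|\Ac|=\Nr$, the master estimates $\Fm W$ from $\Fm$ and the answers of the workers in $\Ac$. The communication cost is
\begin{align*}
\Rsf=\max_{|\Ac|=\Nr}\ \frac{1}{\Lsf}\sum_{n\in\Ac}\Tsf_n .
\end{align*}
A cost is achievable if the largest error probability over all $\Ac$ vanishes as $\Lsf\to\infty$ and then $\qsf\to\infty$. The infimum of the achievable costs is $\Ropt$. Since $\Lsf\to\infty$, we may divide the messages into any fixed number of equal parts.

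For $i\in\mathbb Z_\Nsf$, \emph{class} $i$ consists of the $\gsf$ datasets $D_k$ with $k\equiv i\pmod\Nsf$. The \emph{cyclic assignment} gives class $i$ to the workers in the arc $[i-\ssf-\msf+1:i]$ of $\mathbb Z_\Nsf$. The optimal cost under this assignment is $\Rcyc$.

\subsection{Review of the existing results}
\label{sub:review}
It is known that $\Ropt\ge\Kcc$. For $\usf\le\Nr-\msf+1$, the converse bound of~\cite{wan2} is
\begin{align}
\Rcyc\ge\frac{\Nr\Kcc}{\msf+\usf-1}.\label{eq:oldconv}
\end{align}
The schemes of~\cite{wan2,huang} have cost $\Nr\Kcc/\msf$ if $\usf=1$, cost $\Kcc$ if $\usf>\Nr-\msf+1$, and otherwise cost
\begin{align}
\frac{\Nr\gsf\usf}{\msf+\usf-1}.\label{eq:oldach}
\end{align}
As explained above, \eqref{eq:oldach} was established for $\Nsf\le60$ and for some special families. It matches \eqref{eq:oldconv} only when $\gsf$ divides $\Kcc$.

We will use three standard tools.
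\begin{itemize}
\item \emph{The Schwartz--Zippel lemma}~\cite{schwartz,zippel}. A non-zero polynomial of total degree $\Delta$ over $\Fq$ vanishes at a uniformly random point with probability at most $\Delta/\qsf$. Below, ``$\qsf$ large'' always refers to a threshold that depends only on the system parameters, and not on $\Fm$ or $\Lsf$.
\item \emph{Rado's theorem}, in its defect form~\cite{rado,perfect}. Given subspaces $\Qc_1,\ldots,\Qc_\ell$ of a vector space, the largest rank of a family $\yv_1\in\Qc_1,\ldots,\yv_\ell\in\Qc_\ell$ is
\begin{align}
\min_{\Xc\subseteq[\ell]}\Big(\ell-|\Xc|+\dim\sum_{x\in\Xc}\Qc_x\Big).\label{eq:rado}
\end{align}
We also use its special case, Hall's marriage theorem.
\item \emph{Counting on a cycle.} Adding $\{0,1\}$ to a non-empty proper subset of $\mathbb Z_\nu$ enlarges it. Hence, for non-empty $\Xc\subseteq\mathbb Z_\nu$ and $\ell\in[\nu]$,
\begin{align}
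|\Xc+[0:\ell-1]|\ge\min\{\nu,|\Xc|+\ell-1\}.\label{eq:union}
\end{align}
Taking complements gives, for $\lambda\in[\nu]$,
\begin{align}
\Big|\bigcap_{x\in\Xc}[x+1:x+\lambda-1]\Big|\le(\lambda-|\Xc|)^+.\label{eq:inter}
\end{align}
\end{itemize}

\section{Main Results}
\label{sec:main}
Our first result solves the problem under the cyclic assignment.

\begin{thm}
\label{thm:cyc}
For every $(\Ksf,\Nsf,\Nr,\Kcc,\msf)$ distributed linearly separable computation problem,
\begin{align}
\Rcyc=\Nr\max_{j\in[\Nsf]}\frac{\min\{\gsf j,\Kcc\}}{\min\{\msf+j-1,\Nr\}}.\label{eq:main}
\end{align}
Explicitly,
\begin{align}
\Rcyc=\begin{cases}
\dfrac{\Nr\Kcc}{\msf},&\text{if }\usf=1;\\[2mm]
\Nr\max\left\{\dfrac{\Kcc}{\msf+\usf-1},\dfrac{\gsf(\usf-1)}{\msf+\usf-2}\right\},&\text{if }2\le\usf\le\Nr-\msf+1;\\[2mm]
\Kcc,&\text{if }\usf>\Nr-\msf+1.
\end{cases}\label{eq:explicit}
\end{align}
\end{thm}

The ratio in \eqref{eq:main} is non-decreasing for $j\le\usf-1$ and non-increasing for $j\ge\usf$, which gives \eqref{eq:explicit}. In the second case of \eqref{eq:explicit}, suppose that $\gsf$ does not divide $\Kcc$ and $\msf\ge2$. Then $\Rcyc$ is strictly smaller than \eqref{eq:oldach}. It is strictly larger than \eqref{eq:oldconv} whenever the second term of the maximum is the larger one. Table~\ref{tab:num} shows both effects.

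\begin{table}[ht]
\centering
\caption{Communication costs for $\Ksf=40$, $\Nsf=10$, $\Nr=7$, $\msf=2$.}
\label{tab:num}
\begin{tabular}{lcccccccc}
\toprule
$\Kcc$&5&6&7&8&9&10&11&12\\
\midrule
Converse \eqref{eq:oldconv}&$35/3$&$14$&$49/3$&$56/3$&$63/4$&$35/2$&$77/4$&$21$\\
$\Rcyc$ (Theorem~\ref{thm:cyc})&$14$&$14$&$49/3$&$56/3$&$56/3$&$56/3$&$77/4$&$21$\\
Scheme \eqref{eq:oldach}&$56/3$&$56/3$&$56/3$&$56/3$&$21$&$21$&$21$&$21$\\
\bottomrule
\end{tabular}
\end{table}

One would like to drop the constraint on the assignment, that is, to prove $\Ropt=\Rcyc$. This holds for large $\Kcc$.

\begin{thm}
\label{thm:large}
Let $\Nr\ge2$. Then
\begin{align}
\Ropt\ge\max\Big\{\Kcc,\ \frac{\Nr}{\Nr-1}\min\{\Kcc,\Ksf-\Msf\}\Big\}.\label{eq:genconv}
\end{align}
If $\Kcc\ge\Ksf-\Msf$, then $\Ropt$ and $\Rcyc$ both equal the right-hand side. In particular, $\Ropt=\Kcc$ if and only if $(\Nr-1)\Kcc\ge\Nr(\Ksf-\Msf)$.
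\end{thm}

The corresponding range in~\cite{wan2,huang} is $\Kcc\ge\Ksf-\Msf+\gsf$. Without stragglers, the value $\Nsf(\Ksf-\Msf)/(\Nsf-1)$ also arises from a result of Cheng \emph{et al.} that is quoted in~\cite[Theorem~2]{zhang}.

For smaller $\Kcc$, the equality $\Ropt=\Rcyc$ can fail. Example~\ref{ex:seven} below gives $\Ropt\le9/2<14/3=\Rcyc$ for $\Ksf=\Nsf=\Nr=7$ and $\Kcc=\msf=2$. The gap can be much larger in large systems.

\begin{thm}
\label{thm:beyond}
There is an absolute constant $\Nsf_0$ such that, for every $(\Ksf,\Nsf,\Nr,\Kcc,\msf)$ problem with $\Nsf\ge\Nsf_0$,
\begin{align}
\Kcc\le\Ropt\le\Kcc+9\,\Ksf\,\frac{\ln(8\Nsf/\msf)}{\ln\Nsf}.\label{eq:beyond}
\end{align}
\end{thm}

\begin{cor}
\label{cor:gap}
Let $\Nsf\to\infty$.
\begin{itemize}
\item If $\Kcc=\Omega(\Ksf)$ and $\msf=\Nsf^{1-o(1)}$, then $\Ropt=(1+o(1))\Kcc$, for any $\Nr\in[\msf:\Nsf]$.
\item If $\Ksf=\Nsf=\Nr$ and $\Kcc=\msf=\lceil\Nsf/\ln\Nsf\rceil$, then $\Rcyc/\Ropt=\Omega(\ln\Nsf/\ln\ln\Nsf)$.
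\end{itemize}
\end{cor}
\begin{proof}
The first claim is immediate from \eqref{eq:beyond}. For the second, \eqref{eq:explicit} gives $\Rcyc>\Nsf/2$, while \eqref{eq:beyond} gives $\Ropt=O(\Nsf\ln\ln\Nsf/\ln\Nsf)$.
\end{proof}

The scheme behind Theorem~\ref{thm:beyond} is linear but divides each message into many sub-messages. The converse of~\cite{namboodiri} therefore does not apply to it.

\section{Proofs of the Converse in Theorem~\ref{thm:cyc} and of Theorem~\ref{thm:large}}
\label{sec:converse}
All our converse bounds come from the following cut-set bound.

\begin{lem}
\label{lem:cut}
Let $\Bc\subseteq\Ac\subseteq[\Nsf]$ with $|\Ac|=\Nr$. Suppose that, for every MDS matrix $\Fm$, there are $i$ datasets that no worker in $\Ac\setminus\Bc$ holds. For $\qsf$ large, every scheme with error probability below $1/2$ satisfies
$\sum_{n\in\Bc}\Tsf_n\ge\Lsf\min\{i,\Kcc\}$.
\end{lem}
\begin{proof}
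Condition on an MDS matrix $\Fm$ and on all messages other than these $i$. Then $\Fm W$ is uniform over $\qsf^{\Lsf\min\{i,\Kcc\}}$ values. The answers from $\Ac\setminus\Bc$ are fixed, so the estimate takes at most $\qsf^{\sum_{n\in\Bc}\Tsf_n}$ values. If the inequality fails, the estimate is correct with conditional probability at most $1/\qsf$. Since $\Fm$ is MDS with probability $1-O(1/\qsf)$, this contradicts the assumed error probability.
\end{proof}

Taking $\Bc=\Ac$ and $i=\Ksf$ recovers $\Ropt\ge\Kcc$. For the cyclic assignment we follow the argument of~\cite{wan2}. The only change is that we use every number $j$ of consecutive classes, where~\cite{wan2} uses $j=\usf$.

\begin{example}
\label{ex:conv}
Let $(\Ksf,\Nsf,\Nr,\Kcc,\msf)=(12,6,5,5,2)$, so that $\gsf=2$ and $\usf=3$. The four datasets in classes $3$ and $4$ are held only by workers $1,\ldots,4$. If worker $1$ straggles, Lemma~\ref{lem:cut} gives $\Tsf_2+\Tsf_3+\Tsf_4\ge4\Lsf$. Summing the six rotations of this inequality gives $\sum_n\Tsf_n\ge8\Lsf$. Thus $\Rcyc\ge20/3$, whereas \eqref{eq:oldconv} gives $25/4$. \hfill$\square$
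\end{example}

In general, fix $j\le\Nr-\msf+1$ and $n\in\mathbb Z_\Nsf$. The $\gsf j$ datasets in classes $n+\msf,\ldots,n+\msf+j-1$ are held only by the workers in $[n-\ssf+1:n+\msf+j-1]$. Let the $\ssf$ workers in $[n-\ssf+1:n]$ straggle. By Lemma~\ref{lem:cut},
\begin{align*}
\Tsf_{n+1}+\cdots+\Tsf_{n+\msf+j-1}\ge\Lsf\min\{\gsf j,\Kcc\}.
\end{align*}
Sum over $n$, and note that the $\Nr$ longest answers make up at least a fraction $\Nr/\Nsf$ of the total length. This gives $\Rcyc\ge\Nr\min\{\gsf j,\Kcc\}/(\msf+j-1)$. The terms of \eqref{eq:main} with larger $j$ are covered by $\Rcyc\ge\Kcc$. This proves the converse in Theorem~\ref{thm:cyc}.

Now consider any assignment, and fix $\Ac$. Each worker $n\in\Ac$ misses at least $\Ksf-\Msf$ datasets. Lemma~\ref{lem:cut} with $\Bc=\Ac\setminus\{n\}$ gives
\begin{align*}
\sum_{n'\in\Ac\setminus\{n\}}\Tsf_{n'}\ge\Lsf\min\{\Kcc,\Ksf-\Msf\}.
\end{align*}
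Summing over $n\in\Ac$ proves \eqref{eq:genconv}.

For the rest of Theorem~\ref{thm:large} we use the achievability of \eqref{eq:main}, which is proved in the next section. Note that $\Ksf-\Msf=\gsf(\Nr-\msf)$. The ratio in \eqref{eq:main} is at most $\gsf(\Nr-\msf)/(\Nr-1)$ for $j\le\Nr-\msf$, and at most $\Kcc/\Nr$ for larger $j$. Hence
\begin{align*}
\Rcyc\le\max\Big\{\Kcc,\frac{\Nr(\Ksf-\Msf)}{\Nr-1}\Big\},
\end{align*}
which matches \eqref{eq:genconv} when $\Kcc\ge\Ksf-\Msf$. When $\Kcc<\Ksf-\Msf$, the bound \eqref{eq:genconv} exceeds $\Kcc$. The criterion for $\Ropt=\Kcc$ follows.

\section{Proof of the Achievability in Theorem~\ref{thm:cyc}}
\label{sec:achie}
The schemes in~\cite{wan2,huang} solve for the workers' transmissions and must then verify that the master can decode. We design the decoder first. The master will recover a codeword of an MDS code that encodes the demand, and each transmitted symbol will be the coefficient of one codeword of minimal support in a larger code. Codewords with cyclically consecutive supports are also used in gradient coding~\cite{tandon,raviv}.

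\begin{example}
\label{ex:ach}
We return to Example~\ref{ex:conv}. Divide each message into $3$ sub-messages, so that the demand is a vector $\yv=\sum_k\vv_k\otimes W_k$ with $15$ entries. Each worker will send $4$ symbols. Arrange $24$ slots on a cycle, with worker $n$ owning $[4n-3:4n]$. The three holders of class $i$ then own the arc $[4i-11:4i]$.

First, we choose a $24\times15$ MDS matrix $\Gm$ such that, for each $k$ in class $i$, the codeword $\Gm(\vv_k\otimes W_k)$ vanishes on the $7$ slots $[4i-18:4i-12]$. These constraints are tight. Three slots must annihilate the same two classes, and the row vectors that do so form a space of dimension $(5-4)\cdot3=3$.

Next, we enlarge the column space of $\Gm$ to a code of dimension $19$. For each slot $x$, let $\cv_x$ be a non-zero codeword of the larger code that vanishes on the $18$ slots preceding $x$. The codewords that vanish on $[4i-18:4i-12]$ form a space of dimension $12$, with basis $\{\cv_x:x\in[4i-11:4i]\}$. Hence the contribution of class $i$ to $\Gm\yv$ can be expanded using only the slots of its holders.

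Each slot $x$ sends the total coefficient $X_x$ of $\cv_x$, so that $\sum_xX_x\cv_x=\Gm\yv$. A straggler erases four terms of this sum. The four extra dimensions are chosen so that the master can remove the resulting error. The cost is $5\cdot4/3=20/3$, whereas \eqref{eq:oldach} gives $15/2$. \hfill$\square$
\end{example}

To generalize the example, we first specify the demand matrices that the scheme can handle. Call a list $\Bc_1,\ldots,\Bc_b$ of subsets of $[\Ksf]$ \emph{admissible} if
\begin{align}
\Big|\bigcap_{j\in\Yc}\Bc_j\Big|\le\Kcc-|\Yc|\qquad\text{for every non-empty }\Yc\subseteq[b].\label{eq:adm}
\end{align}
Call $\Fm$ \emph{regular} if it is MDS and, for every admissible list, there are linearly independent row vectors $\yv_1,\ldots,\yv_b\in\Fq^{\Kcc}$ with $\yv_j\Fm^{(\Bc_j)_{\rm c}}={\bf 0}$ for all $j$. This is the generic zero pattern property of Brakensiek, Gopi, and Makam~\cite{bgm}, and \eqref{eq:adm} is the MDS condition of~\cite{dau}. The next lemma is essentially in~\cite{bgm}; Appendix~\ref{app:mds} gives a short proof.

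\begin{lem}
\label{lem:regular}
The matrix $\Fm$ is regular with probability $1-O(1/\qsf)$.
\end{lem}

The scheme works for every assignment in which the holders of each dataset are consecutive.

\begin{prop}
\label{prop:arc}
Suppose that each $\Hc_k$ is an arc of $\mathbb Z_\Nsf$, and that positive integers $\Psf,\Tsf$ satisfy
\begin{align}
\Tsf\,(|\Hc_\Ic|-\ssf)\ge\Psf\min\{|\Ic|,\Kcc\}\qquad\text{for every non-empty }\Ic\subseteq[\Ksf].\label{eq:cut}
\end{align}
For $\qsf$ large and every regular $\Fm$, there is a linear scheme in which each worker sends $\Tsf\Lsf/\Psf$ symbols and the master decodes without error from any $\Nr$ workers.
\end{prop}

We divide each message into $\Psf$ sub-messages and apply the same linear operations to each of their $\Lsf/\Psf$ positions. Thus we may treat $W_k$ as a column vector in $\Fq^{\Psf}$, and the demand as $\yv=\sum_k\vv_k\otimes W_k$. Let
\begin{align*}
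\nu=\Nsf\Tsf,\qquad\kappa=\Kcc\Psf,\qquad\sigma=\ssf\Tsf,\qquad\lambda=\kappa+\sigma .
\end{align*}
Condition \eqref{eq:cut} with $\Ic=[\Ksf]$ gives $\lambda\le\nu$.

The elements of $\mathbb Z_\nu$ are called slots, and worker $n$ owns the slots $[(n-1)\Tsf+1:n\Tsf]$. The slots owned by the workers in $\Hc_k$ form an arc $\Ec_k$. For each slot $x$, define
\begin{align}
\Kc_x:=\{k\in[\Ksf]:\Ec_k\subseteq[x+1:x+\lambda-1]\}.\label{eq:Kx}
\end{align}
For a non-empty set $\Xc$ of slots, write $\Kc_\Xc=\bigcap_{x\in\Xc}\Kc_x$.

\paragraph*{Computing phase}
The transmissions are constructed in three steps.

\paragraph*{Step 1}
We encode the demand with an MDS code in which dataset $D_k$ does not contribute to slot $x$ when $k\in\Kc_x$. The following lemma is proved in Appendix~\ref{app:mds}.

\begin{lem}
\label{lem:mds}
Let $\Fm$ be regular, and let $\nu\ge\kappa=\Kcc\Psf$. Suppose that sets $\Kc_1,\ldots,\Kc_\nu\subseteq[\Ksf]$ satisfy
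\begin{align}
|\Xc|\le\Psf(\Kcc-|\Kc_\Xc|)\qquad\text{whenever }\Xc\ne\emptyset\text{ and }\Kc_\Xc\ne\emptyset.\label{eq:hall}
\end{align}
For $\qsf$ large, there is a $\nu\times\kappa$ MDS matrix $\Gm$ such that the $x^{\text{th}}$ entry of $\Gm(\vv_k\otimes\wv)$ is zero for all $x$, all $k\in\Kc_x$, and all $\wv\in\Fq^{\Psf}$.
\end{lem}

We check \eqref{eq:hall} for the sets in \eqref{eq:Kx}. Suppose that $\Ic:=\Kc_\Xc$ is non-empty. The $\Tsf|\Hc_\Ic|>0$ slots of the workers in $\Hc_\Ic$ lie in $[x+1:x+\lambda-1]$ for every $x\in\Xc$. By \eqref{eq:inter}, $\Tsf|\Hc_\Ic|\le\lambda-|\Xc|$. Together with \eqref{eq:cut}, this gives
\begin{align*}
|\Xc|\le\Psf\Kcc-\Tsf(|\Hc_\Ic|-\ssf)\le\Psf\big(\Kcc-\min\{|\Ic|,\Kcc\}\big).
\end{align*}
Since $|\Xc|\ge1$, the minimum equals $|\Ic|$, and \eqref{eq:hall} holds. We fix the resulting matrix $\Gm$.

\paragraph*{Step 2}
We add $\sigma$ dimensions to protect against stragglers. The next lemma holds for every MDS matrix and is proved in Appendix~\ref{app:ext}.

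\begin{lem}
\label{lem:ext}
Let $\Gm$ be a $\nu\times\kappa$ MDS matrix with column space $\Cc$. Let $\sigma\ge0$ and $\lambda=\kappa+\sigma\le\nu$. For $\qsf$ large, there are vectors $\cv_x\in\Fq^\nu$, $x\in\mathbb Z_\nu$, with the following properties.
\begin{enumerate}
\item[(i)] Let $\Ec$ be a non-empty arc. If $\zv\in\Cc$ vanishes at every $x$ with $\Ec\subseteq[x+1:x+\lambda-1]$, then $\zv\in{\rm span}\{\cv_x:x\in\Ec\}$.
\item[(ii)] For every set $\Yc$ of $\sigma$ slots, ${\rm span}\{\cv_x:x\in\Yc\}\cap\Cc=\{{\bf 0}\}$.
\end{enumerate}
\end{lem}

\paragraph*{Step 3}
By Step 1 and property (i), there are linear functionals $\beta_{x,k}$ on $\Fq^\Psf$ such that
\begin{align*}
\Gm(\vv_k\otimes W_k)=\sum_{x\in\Ec_k}\beta_{x,k}(W_k)\,\cv_x\qquad\text{for every }k\in[\Ksf].
\end{align*}
The owner of slot $x$ sends
\begin{align*}
X_x=\sum_{k:\,x\in\Ec_k}\beta_{x,k}(W_k).
\end{align*}
It can compute this symbol, because $x\in\Ec_k$ means that it holds $D_k$. By construction, $\sum_xX_x\cv_x=\Gm\yv$.

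\paragraph*{Decoding phase}
Let $\Yc$ be the set of the $\sigma$ slots owned by the stragglers. The master computes
\begin{align*}
\sum_{x\notin\Yc}X_x\cv_x=\Gm\yv-\sum_{x\in\Yc}X_x\cv_x .
\end{align*}
By property (ii), this vector determines $\Gm\yv$. Since $\Gm$ has full column rank, it determines $\yv$. This proves Proposition~\ref{prop:arc}.

\paragraph*{Performance}
Under the cyclic assignment, suppose that $\Ic$ meets exactly $j$ classes. Then $|\Ic|\le\gsf j$, and \eqref{eq:union} gives $|\Hc_\Ic|-\ssf\ge\min\{\msf+j-1,\Nr\}$. Hence \eqref{eq:cut} holds when $\Tsf/\Psf$ is the maximum in \eqref{eq:main}. The cost is $\Nr\Tsf/\Psf$, and the error probability is $O(1/\qsf)$ by Lemma~\ref{lem:regular}. This completes the proof of Theorem~\ref{thm:cyc}.

\begin{rem}
For the cyclic assignment one can take $\Psf\le\min\{\msf+\usf-1,\Nr\}$. Proposition~\ref{prop:arc} itself does not need $\Nsf$ to divide $\Ksf$, or the arcs to have equal lengths. By Lemma~\ref{lem:cut}, with the stragglers chosen in $\Hc_\Ic$, condition \eqref{eq:cut} is also necessary when all answers have the same length. So the proposition is optimal among such schemes for every assignment by arcs. \hfill$\square$
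\end{rem}

\section{Proof of Theorem~\ref{thm:beyond}}
\label{sec:beyond}
We begin with a small system in which the cyclic assignment is not optimal.

\begin{example}
\label{ex:seven}
Let $\Ksf=\Nsf=\Nr=7$ and $\Kcc=\msf=2$, so that $\Msf=2$ and $\Rcyc=14/3$. Assume that $\Fm$ is MDS, and divide each message into two halves, so that $W_k\in\Fq^2$.

Let $\hv_1^{\rm T},\ldots,\hv_4^{\rm T}$ be the rows of a $4\times2$ matrix whose columns span the kernel of $\Fm^{([4])_{\rm c}}$. Then $\sum_{i\in[4]}f_{a,i}\hv_i={\bf 0}$ for $a\in[2]$, and $\hv_3,\hv_4$ are linearly independent. For $i,j\in[4]$, define
\begin{align*}
X_{i,j}=\hv_j^{\rm T}W_i-\hv_i^{\rm T}W_j=-X_{j,i}.
\end{align*}
Five workers hold the five pairs $\{i,j\}\subseteq[4]$ other than $\{1,2\}$, and each sends its $X_{i,j}$. For $j\in\{3,4\}$ and $a\in[2]$, the master computes
\begin{align*}
\sum_{i\in[4]}f_{a,i}X_{i,j}=\hv_j^{\rm T}\sum_{i\in[4]}f_{a,i}W_i .
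\end{align*}
It thus recovers the contribution of $W_1,\ldots,W_4$ at cost $5/2$.

The other two workers hold $\{5,6\}$ and $\{5,7\}$. Each sends the combination of the two rows of $\Fm^{([5:7])_{\rm c}}[W_5;W_6;W_7]$ that cancels the message it lacks. These two combinations are independent. The total cost is $5/2+2=9/2<14/3$. \hfill$\square$
\end{example}

\subsection{Encoding with exterior powers}
The symbols $X_{i,j}$ vanish when $W_i={\bf S}\hv_i$ for a symmetric matrix ${\bf S}$, which is the structure of product-matrix regenerating codes~\cite{rashmi}. Determinants and exterior powers have been used to generalize those codes~\cite{elyasi,duursma}. We use exterior powers in a similar way to pass from pairs of datasets to $p$-subsets.

Let $\Fm$ be MDS, let $\Nc=\ker\Fm\subseteq\Fq^\Ksf$, and let $h=\dim\Nc=\Ksf-\Kcc$. Fix $p\in[h+1]$ and divide each message into $\Psf=\binom{h}{p-1}$ sub-messages. After choosing a basis, we regard $W_k$ as an element of $\bigwedge^{p-1}\Nc\subseteq\bigwedge^{p-1}\Fq^\Ksf$. Define
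\begin{align*}
\Phi(W)=\sum_{k\in[\Ksf]}\ev_k\wedge W_k\ \in\ \textstyle\bigwedge^p\Fq^\Ksf .
\end{align*}
Its coordinates $\Phi_\Jc$ in the standard basis are indexed by the $p$-subsets $\Jc$ of $[\Ksf]$. Each $\Phi_\Jc$ is a linear functional of the messages. Let $\Uc$ be the span of these functionals.

\begin{lem}
\label{lem:wedge}
The following statements hold.
\begin{enumerate}
\item[(i)] $\Phi_\Jc$ depends only on $(W_k)_{k\in\Jc}$.
\item[(ii)] $\Phi(W)$ determines $\Fm W$.
\item[(iii)] For every $\Ic\subseteq[\Ksf]$ with $|\Ic|=\Kcc$, the functionals $\Phi_\Jc$ with $|\Jc\cap\Ic|\le1$ form a basis of $\Uc$. In particular, $\dim\Uc=\rho\Psf$, where
\begin{align}
\rho=\Kcc+\frac{h-p+1}{p}\le\min\Big\{\Ksf,\ \Kcc+\frac{\Ksf}{p}\Big\}.\label{eq:rho}
\end{align}
\end{enumerate}
\end{lem}
\begin{proof}
The term $\ev_k\wedge W_k$ is supported on the sets that contain $k$, which gives (i).

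Let $\iota_a$ be contraction with the $a^{\text{th}}$ row of $\Fm$. This row annihilates $\Nc$, so $\iota_aW_k=0$. Therefore
\begin{align*}
\iota_a\Phi(W)=\sum_k\big(f_{a,k}W_k-\ev_k\wedge\iota_aW_k\big)=\sum_kf_{a,k}W_k,
\end{align*}
which gives (ii).

For (iii), the MDS property gives $\Fq^\Ksf=\Nc\oplus{\rm span}\{\ev_k:k\in\Ic\}$. Thus the image of $\Phi$ consists of the elements
\begin{align*}
\eta+\sum_{k\in\Ic}\ev_k\wedge\eta_k,\qquad\eta\in\textstyle\bigwedge^p\Nc,\quad\eta_k\in\bigwedge^{p-1}\Nc .
\end{align*}
Deleting the coordinates in $\Ic$ maps $\Nc$ isomorphically onto $\Fq^{[\Ksf]\setminus\Ic}$, and this induces isomorphisms on exterior powers. Hence the coordinates with $\Jc\cap\Ic=\emptyset$ determine $\eta$. Once $\eta$ is known, those with $\Jc\cap\Ic=\{k\}$ determine $\eta_k$. The map from $(\eta,(\eta_k)_{k\in\Ic})$ to the coordinates with $|\Jc\cap\Ic|\le1$ is therefore injective. Both sides have dimension $\binom hp+\Kcc\binom h{p-1}=\rho\Psf$, so the map is bijective. This proves (iii).
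\end{proof}

If there are no stragglers and every $p$-subset of the datasets is held by some worker, Lemma~\ref{lem:wedge} already achieves the cost $\rho$. With stragglers, we will obtain almost all of $\Uc$ from a random assignment, and the rest by gradient coding.

\subsection{The general scheme}
Let
\begin{align*}
\theta=\frac{\msf}{8\Nsf},\qquad p=\Big\lfloor\frac{\ln\Nsf}{4\ln(1/\theta)}\Big\rfloor,\qquad b=\lceil\Nsf^{1/3}\rceil,\qquad\delta=\frac{p^2b}{\Nsf}.
\end{align*}
By \eqref{eq:main}, $\Ropt\le\Ksf$. If $p=0$, the upper bound in \eqref{eq:beyond} exceeds $\Ksf$, and there is nothing to prove. So assume $p\ge1$. Then
\begin{align}
\theta^p\ge\Nsf^{-1/4},\qquad\Nr\ge\msf\ge8\Nsf^{3/4},\qquad p\le\ln\Nsf,\qquad\frac1p\le\frac{8\ln(8\Nsf/\msf)}{\ln\Nsf}.\label{eq:par}
\end{align}
For large $\Nsf$ we also have $b\le\msf/2$, $\delta<1$, and $p^2\le\Ksf$. If $p>h+1$, then $\Ropt\le\Ksf\le\Kcc+p\le\Kcc+\Ksf/p$, and \eqref{eq:beyond} follows from \eqref{eq:par}. So assume $p\in[h+1]$.

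\paragraph*{Data assignment phase}
Let $\msf'=\lceil\msf/2\rceil$. Worker $n$ receives the $\gsf(\ssf+\msf')$ datasets of the cyclic assignment with $\msf'$ in place of $\msf$. It also receives the set $\Zc'_n$ given by the next lemma, which is proved in Appendix~\ref{app:cover}. In total it holds at most $\Msf$ datasets.

\begin{lem}
\label{lem:cover}
If $\Nsf$ exceeds an absolute constant, there are sets $\Zc'_1,\ldots,\Zc'_\Nsf\subseteq[\Ksf]$, each of size at most $\gsf\lfloor\msf/2\rfloor$, with the following property. For every set $\Bc$ of at least $b$ workers, at most a fraction $\delta$ of the $p$-subsets of $[\Ksf]$ are contained in none of the sets $\Zc'_n$, $n\in\Bc$.
\end{lem}

\paragraph*{Computing phase}
Let $\Uc_n={\rm span}\{\Phi_\Jc:\Jc\subseteq\Zc'_n\}$. Worker $n$ can evaluate every functional in $\Uc_n$. We claim that
\begin{align}
\dim\sum_{n\in\Bc}\Uc_n\ge(1-\delta)\dim\Uc\qquad\text{whenever }|\Bc|\ge b.\label{eq:span}
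\end{align}
To see this, choose the set $\Ic$ in Lemma~\ref{lem:wedge}(iii) uniformly at random. Every $p$-subset indexes a member of the resulting basis with the same probability. So the expected fraction of basis members whose index is contained in no $\Zc'_n$, $n\in\Bc$, is at most $\delta$. Some $\Ic$ attains this bound, which proves \eqref{eq:span}.

To make all quantities integral, we code jointly over $r=\Nsf(\Nr-b)\msf'$ blocks of $\Psf$ symbols per message. From now on, $\Uc$ and $\Uc_n$ denote the direct sums of $r$ copies of these spaces. Inequality \eqref{eq:span} is unchanged. Put
\begin{align*}
\Delta=\dim\Uc=r\rho\Psf,\qquad\Tsf=\frac{\Delta}{\Nr-b}.
\end{align*}
Then $\Tsf$ and $\delta\Delta/\msf'$ are integers. The answer of each worker has two parts.

\paragraph*{Step 1}
Worker $n$ sends the values of $\Tsf$ functionals from $\Uc_n$.

\paragraph*{Step 2}
The workers jointly deliver the values of $\delta\Delta$ further functionals from $\Uc$. The vector of these values has the form $\sum_kW'_k$, where $W'_k\in\Fq^{\delta\Delta}$ is a linear function of $W_k$. Computing it is the gradient coding problem of~\cite{yeabbe}. We apply Proposition~\ref{prop:arc} to the cyclic part of the assignment and the all-ones $1\times\Ksf$ demand matrix, which is regular, with $(\msf',1)$ in the role of $(\Psf,\Tsf)$. Each worker sends $\delta\Delta/\msf'$ symbols, and any $\Nr$ workers suffice.

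\paragraph*{Decoding phase}
We show that the functionals can be chosen so that, for every $\Ac$, those obtained by the master span $\Uc$. Fix $\Ac$, and apply \eqref{eq:rado} to the family consisting of $\Tsf$ copies of $\Uc_n$ for each $n\in\Ac$.
\begin{itemize}
\item If a subfamily $\Xc$ involves fewer than $b$ workers, then $\Nr\Tsf-|\Xc|\ge(\Nr-b)\Tsf=\Delta$.
\item Otherwise, the sum of its subspaces has dimension at least $(1-\delta)\Delta$, by \eqref{eq:span}.
\end{itemize}
So the functionals of Step 1 can be chosen to have rank at least $(1-\delta)\Delta$ on $\Ac$, and those of Step 2 can complete them to a spanning set.

Consequently, for each $\Ac$, some $\Delta\times\Delta$ minor is a non-zero polynomial in the coefficients of the chosen functionals. For $\qsf$ large, the Schwartz--Zippel lemma gives one choice that works for all $\Ac$. The master then obtains $\Phi(W)$ on every block, and it decodes by Lemma~\ref{lem:wedge}(ii). An error can occur only if $\Fm$ is not MDS.

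\paragraph*{Performance}
The communication cost is
\begin{align*}
\frac{\Nr(\Tsf+\delta\Delta/\msf')}{r\Psf}=\rho\Big(1+\frac{b}{\Nr-b}+\frac{\delta\Nr}{\msf'}\Big)\le\rho\Big(1+\frac{2b(1+p^2)}{\msf}\Big).
\end{align*}
By \eqref{eq:par}, $2b(1+p^2)/\msf=O(\Nsf^{-5/12}\ln^2\Nsf)$, which is at most $1/\ln\Nsf$ for large $\Nsf$. By \eqref{eq:rho}, the cost is then at most $\Kcc+\Ksf/p+\Ksf/\ln\Nsf$. The last inequality in \eqref{eq:par} and $\ln(8\Nsf/\msf)>1$ give \eqref{eq:beyond}. Every lower bound that we required of $\Nsf$ is an absolute constant, so Theorem~\ref{thm:beyond} is proved.

\section{Conclusions and Future Research Directions}
\label{sec:conclusion}
We determined the computation-communication tradeoff under the cyclic assignment for all parameters. Over all assignments, we determined the optimal cost exactly for $\Kcc\ge\Ksf-\Msf$, and asymptotically for $\Kcc=\Omega(\Ksf)$ and $\msf=\Nsf^{1-o(1)}$. The cyclic assignment can be worse than the best assignment by an unbounded factor.

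We have not determined $\Ropt$ in general. The upper bound of Theorem~\ref{thm:beyond} is useful only for very large $\Nsf$ and for $\msf$ at least a fixed power of $\Nsf$, and its scheme uses many sub-messages. It is open whether the factor $\log\Nsf/\log\log\Nsf$ in Corollary~\ref{cor:gap} can be replaced by a power of $\Nsf$. The optimal cost for demand matrices that are not regular is also open.

\appendices

\section{Proofs of Lemmas~\ref{lem:regular} and~\ref{lem:mds}}
\label{app:mds}
\subsection{Proof of Lemma~\ref{lem:regular}}
The MDS property holds with probability $1-O(1/\qsf)$ by the Schwartz--Zippel lemma. An admissible list has $b\le\Kcc$, so the number of such lists does not depend on $\qsf$. It therefore suffices to treat one list.

Let $\Fm_0$ be the $\Kcc\times\Ksf$ matrix whose $(j,k)$ entry is zero when $j\le b$ and $k\in\Bc_j$, and whose other entries are distinct indeterminates. Fix $j\in[b]$ and a non-empty set $\Bc\subseteq\Bc_j$. The rows of $\Fm_0$ that vanish on $\Bc$ form the non-empty set $\Yc=\{i\in[b]:\Bc\subseteq\Bc_i\}$. By \eqref{eq:adm}, at least $|\Bc|$ rows lie outside $\Yc$. By Hall's theorem, there is a set $\Rc_j$ of $|\Bc_j|$ rows such that the minor of $\Fm_0$ on rows $\Rc_j$ and columns $\Bc_j$ is a non-zero polynomial. Note that $j\notin\Rc_j$. (If $\Bc_j=\emptyset$, take $\Rc_j=\emptyset$ and let the minor be $1$.)

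For any matrix $\Fm$, let $\yv_j(\Fm)$ be the row vector supported on $\Rc_j\cup\{j\}$ whose entries are the signed maximal minors of the sub-matrix with rows $\Rc_j\cup\{j\}$ and columns $\Bc_j$. Laplace expansion gives $\yv_j(\Fm)\Fm^{(\Bc_j)_{\rm c}}={\bf 0}$. Row $j$ of $\Fm_0$ vanishes on $\Bc_j$, so $\yv_j(\Fm_0)$ is a non-zero multiple of the $j^{\text{th}}$ unit vector.

Hence the determinant formed by the first $b$ coordinates of $\yv_1(\Fm),\ldots,\yv_b(\Fm)$ is a non-zero polynomial in $\Fm$, of degree at most $\Kcc^2$. It vanishes with probability at most $\Kcc^2/\qsf$.

\subsection{Proof of Lemma~\ref{lem:mds}}
Let $\Qc_x$ be the left null space of $\Fm^{(\Kc_x)_{\rm c}}$. We first show that
\begin{align}
\Psf\dim\sum_{x\in\Xc}\Qc_x\ge|\Xc|\qquad\text{whenever }1\le|\Xc|\le\kappa.\label{eq:dim}
\end{align}
This can also be deduced from the generic intersection formula in~\cite[Theorem~1.15]{bgm}. We give a direct uncrossing argument.

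For non-empty $\Yc\subseteq\Xc$, put $\phi(\Yc)=\Kcc-|\Kc_\Yc|$. Then $\phi(\Yc)\ge|\Yc|/\Psf$. Indeed, this is \eqref{eq:hall} if $\Kc_\Yc\ne\emptyset$, and it follows from $|\Yc|\le\kappa$ otherwise. If $\Yc\cap\Yc'\ne\emptyset$, then $\Kc_\Yc\cap\Kc_{\Yc'}=\Kc_{\Yc\cup\Yc'}$ and $\Kc_\Yc\cup\Kc_{\Yc'}\subseteq\Kc_{\Yc\cap\Yc'}$. Hence
\begin{align}
\phi(\Yc\cup\Yc')+\phi(\Yc\cap\Yc')\le\phi(\Yc)+\phi(\Yc').\label{eq:submod}
\end{align}

Choose non-negative integers $(d_x)_{x\in\Xc}$ with the largest sum, subject to
\begin{align}
d(\Yc):=\sum_{x\in\Yc}d_x\le\phi(\Yc)\qquad\text{for every non-empty }\Yc\subseteq\Xc.\label{eq:d}
\end{align}
Call $\Yc$ tight if equality holds. No $d_x$ can be increased, so every $x\in\Xc$ lies in a tight set. By \eqref{eq:submod} and \eqref{eq:d}, the union of two intersecting tight sets is tight. Thus the maximal tight sets partition $\Xc$. Summing $d(\Yc)=\phi(\Yc)\ge|\Yc|/\Psf$ over this partition gives $d(\Xc)\ge|\Xc|/\Psf$.

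By \eqref{eq:d}, the list that contains $d_x$ copies of $\Kc_x$ for each $x\in\Xc$ is admissible. Since $\Fm$ is regular, $\sum_{x\in\Xc}\Qc_x$ contains $d(\Xc)$ linearly independent vectors. This proves \eqref{eq:dim}.

We now choose row $x$ of $\Gm$ in $\Qc_x\otimes\Fq^\Psf$, which guarantees the required zeros. The left-hand side of \eqref{eq:dim} is the dimension of $\sum_{x\in\Xc}\Qc_x\otimes\Fq^\Psf$. By Rado's theorem, any prescribed $\kappa$ rows can therefore be chosen linearly independent. So each $\kappa\times\kappa$ minor of $\Gm$ is a non-zero polynomial in the coordinates of the rows with respect to bases of these spaces. The product of all these minors has degree $\kappa\binom\nu\kappa$. For $\qsf$ larger than this, the product is non-zero at some point, which gives $\Gm$.

\section{Proof of Lemma~\ref{lem:ext}}
\label{app:ext}
Let $\Mm=[\Gm,{\bf Z}]$, where ${\bf Z}$ is a $\nu\times\sigma$ matrix of indeterminates. For each slot $x$, let $\Jc_x=[x-\lambda+1:x-1]$. Let $\boldsymbol\gamma_x$ be the column vector of signed maximal minors of the $(\lambda-1)\times\lambda$ matrix $\Mm^{(\Jc_x)_{\rm r}}$, and define $\cv_x=\Mm\boldsymbol\gamma_x$. By Laplace expansion, $\cv_x$ vanishes on $\Jc_x$, and its $x^{\text{th}}$ entry is
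\begin{align*}
\pm\Gamma_x,\qquad\text{where }\Gamma_x:=\det\Mm^{(\Jc_x\cup\{x\})_{\rm r}}.
\end{align*}
For a set $\Yc$ of $\sigma$ slots, let $\Theta_\Yc$ be the determinant of the $\sigma\times\sigma$ matrix formed by the last $\sigma$ coordinates of the vectors $\boldsymbol\gamma_y$, $y\in\Yc$. If $\sigma=0$, let $\Theta_\emptyset=1$. We show that all $\Gamma_x$ and $\Theta_\Yc$ are non-zero polynomials in ${\bf Z}$.

For $\Gamma_x$, let ${\bf Z}$ be the identity matrix on $\sigma$ of the rows in $\Jc_x\cup\{x\}$ and zero elsewhere. Then $\Gamma_x$ is, up to sign, a maximal minor of $\Gm$, which is non-zero.

For $\Theta_\Yc$, index the columns of ${\bf Z}$ by $\Yc$. Set column $y$ to zero on the rows in $\Jc_y$, and keep the other entries as indeterminates. Column $y$ of $\Mm^{(\Jc_y)_{\rm r}}$ is now zero. So the only possibly non-zero entry of $\boldsymbol\gamma_y$ is the one indexed by $y$. It equals $\pm\mu_y$, where $\mu_y$ is the determinant of $\Mm^{(\Jc_y)_{\rm r}}$ with column $y$ deleted. Thus $\Theta_\Yc$ specializes to $\pm\prod_{y\in\Yc}\mu_y$, and it suffices to show that each $\mu_y$ is a non-zero polynomial.

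For every non-empty $\Yc'\subseteq\Yc\setminus\{y\}$, inequality \eqref{eq:inter} gives
\begin{align*}
\Big|\bigcup_{y'\in\Yc'}(\Jc_y\setminus\Jc_{y'})\Big|=\lambda-1-\Big|\bigcap_{y'\in\Yc'\cup\{y\}}\Jc_{y'}\Big|\ge|\Yc'|.
\end{align*}
By Hall's theorem, the sets $\Jc_y\setminus\Jc_{y'}$, $y'\in\Yc\setminus\{y\}$, have distinct representatives. In each column $y'$, put $1$ at its representative and $0$ elsewhere. This respects the prescribed zeros. Then $\mu_y$ becomes, up to sign, the minor of $\Gm$ on the remaining $(\lambda-1)-(\sigma-1)=\kappa$ rows of $\Jc_y$, which is non-zero.

The number and the degrees of these polynomials are bounded in terms of $\nu$. So for $\qsf$ large we can fix ${\bf Z}$ over $\Fq$ such that none of them vanishes. Let $\Omega\supseteq\Cc$ be the column space of $\Mm$. Since all $\Gamma_x\ne0$, the space $\Omega$ has dimension $\lambda$ and projects bijectively onto any $\lambda$ consecutive slots.

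To prove (i), first let $\Ec=[a:a+e-1]$ with $e\le\lambda$. The vectors of $\Omega$ that vanish on the $\lambda-e$ slots $[a+e-\lambda:a-1]$ form a subspace of dimension $e$. For $x\in\Ec$, the vector $\cv_x$ vanishes on $[a+e-\lambda:x-1]\subseteq\Jc_x$ and is non-zero at $x$. These $e$ vectors lie in the subspace and are triangular on $\Ec$, so they form a basis of it. Every $x\in[a+e-\lambda:a-1]$ satisfies $\Ec\subseteq[x+1:x+\lambda-1]$, so $\zv$ lies in this subspace. If $|\Ec|>\lambda$, then $\Ec$ contains an arc of length $\lambda$, whose vectors $\cv_x$ span all of $\Omega$.

To prove (ii), suppose that $\sum_{y\in\Yc}a_y\cv_y\in\Cc$. Since $\Mm$ has full column rank, the last $\sigma$ coordinates of $\sum_ya_y\boldsymbol\gamma_y$ are zero. As $\Theta_\Yc\ne0$, all $a_y$ are zero.

\section{Proof of Lemma~\ref{lem:cover}}
\label{app:cover}
Give each class to each worker independently with probability $\theta$, and let $\Zc'_n$ index the datasets in the classes given to worker $n$. We exclude two bad events.

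The first is that some worker receives at least $a:=\lfloor\msf/2\rfloor+1$ classes. Its probability is at most
\begin{align*}
\Nsf\binom{\Nsf}{a}\theta^a\le\Nsf\Big(\frac{{\rm e}\Nsf\theta}{a}\Big)^a\le\Nsf\Big(\frac{\rm e}{4}\Big)^{\msf/2}.
\end{align*}

Say that a set of classes is \emph{missed} by $\Bc$ if no single worker in $\Bc$ receives all of it. The second bad event is that some set of $b$ workers misses each of $b$ pairwise disjoint non-empty sets of at most $p$ classes. There are at most $\Nsf^{b(p+1)}$ choices of the workers and the sets. For each choice, the $b^2$ events that a given worker receives a given set are independent, and each has probability at least $\theta^p$. So the second event has probability at most
\begin{align*}
\Nsf^{b(p+1)}\exp(-\theta^pb^2)\le\exp\Big(-b\big(\Nsf^{1/12}-(p+1)\ln\Nsf\big)\Big).
\end{align*}
By \eqref{eq:par}, both bounds tend to $0$ as $\Nsf\to\infty$, uniformly in the other parameters. Fix an outcome in which neither event occurs.

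Let $|\Bc|\ge b$, and take a maximal family of pairwise disjoint non-empty sets of at most $p$ classes, each missed by $\Bc$. This family has fewer than $b$ members, so its union contains fewer than $pb\gsf$ datasets. Suppose that a $p$-subset of $[\Ksf]$ is contained in no $\Zc'_n$, $n\in\Bc$. Then the set of its classes is missed by $\Bc$. By maximality, the $p$-subset contains one of these fewer than $pb\gsf$ datasets. The fraction of $p$-subsets that do so is at most $p\cdot pb\gsf/\Ksf=\delta$.

\end{document}
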